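\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Tilted Replacements for the Thin Obstacle Problem]{The Variable Coefficient Thin Obstacle Problem: Tilted Replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that solutions of the thin obstacle problem with $W^{1,p}$ coefficients, $p>n+1$, are of class $C^{1,\beta}$, where $\beta=\min\{1-\frac{n+1}{p},\frac12\}$. This contains the almost optimal regularity theorem of Koch, R\"uland and Shi, without its logarithmic loss. Near a free boundary point we compare the solution with a solution for the Laplacian whose boundary data are tilted by a small multiple of $x_{n+1}$. By the intermediate value theorem the tilt can be chosen so that the comparison function and its gradient vanish at the given point. The $3/2$ growth then passes from constant to variable coefficients by a dyadic iteration. No Carleman estimate, epiperimetric inequality or variable coefficient frequency function is needed.
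\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with the regularity of solutions of the \emph{thin obstacle} (or \emph{Signorini}) \emph{problem} with variable coefficients. For $n\geq1$ let $B_1^+\subset\R^{n+1}$ be the open upper unit half-ball, $B_1'$ the flat part and $S_1^+$ the curved part of its boundary. Given a symmetric, uniformly elliptic matrix field $A=(a^{ij})$, we call $w\in H^1(B_1^+)$ a \emph{solution} if $w\geq0$ on $B_1'$ and
\begin{equation}
\label{eq:VI}
\begin{split}
&\int_{B_1^+}A\nabla w\cdot\nabla\psi\,dx\geq0\\
&\text{for all }\psi\in H^1(B_1^+)\text{ with }\psi=0\text{ on }S_1^+\text{ and }w+\psi\geq0\text{ on }B_1'.
\end{split}
\end{equation}
Equivalently, $w$ minimizes $\int A\nabla w\cdot\nabla w\,dx$ among the functions which have the same trace on $S_1^+$ and are non-negative on $B_1'$. For $A\in W^{1,p}$, $p>n+1$, Uraltseva \cite{U87} proved that $\nabla w$ is H\"older continuous up to $B_1'$ with some small exponent. Hence
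\begin{equation}
\label{eq:Sig}
\begin{split}
\p_i(a^{ij}\p_jw)&=0\quad\text{weakly in }B_1^+,\\
w\geq0,\quad a^{n+1,j}\p_jw\leq0,\quad w\,a^{n+1,j}\p_jw&=0\quad\text{pointwise on }B_1',
\end{split}
\end{equation}
with summation over repeated indices. The boundary condition changes its type along the \emph{free boundary} $\Gamma_w$, the relative boundary in $B_1'$ of $\{x\in B_1'\,|\ w(x)>0\}$. Finding the sharp exponent amounts to bounding the growth of $w$ away from $\Gamma_w$.

\subsection{Main results}
We give a new proof of the following estimate.

\begin{prop}[Optimal regularity]
\label{prop:main}
Let $p\in(n+1,\infty]$ and $\lambda\in(0,1]$. Let $A\in W^{1,p}(B_1^+)$ be symmetric with eigenvalues in $[\lambda,\lambda^{-1}]$, and let $w$ be a solution of \eqref{eq:VI}. Then, with $\beta=\min\{1-\frac{n+1}{p},\frac12\}$,
\begin{equation*}
|\nabla w(x)-\nabla w(y)|\leq C\|w\|_{L^2(B_1^+)}|x-y|^{\beta}\quad\text{for all }x,y\in B_{1/2}^+,
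\end{equation*}
where $C$ depends only on $n$, $p$, $\lambda$ and $\|\nabla A\|_{L^p(B_1^+)}$.
\end{prop}

This contains the main theorem of Koch, R\"uland and Shi \cite[Proposition 1.1]{KRS16}. For $p<2(n+1)$ the two statements agree. For $p\geq2(n+1)$ their modulus of continuity is $|x-y|^{1/2}\ln(|x-y|)^2$, which is weaker than ours. (That modulus is to be read for, say, $|x-y|\leq\frac12$, as the logarithm vanishes at $|x-y|=1$.) The same authors removed the logarithm in \cite{KRS17}, so what is new here is the proof and not the statement.

Beyond textbook material we quote two results, both of which are also used in \cite{KRS16}: Uraltseva's estimate with an unspecified exponent, and the linear Schauder estimates. They are stated in Section \ref{sec:aux}. Everything else is proved below, including the constant coefficient lemma from which the exponent $\frac12$ originates.

\subsection{Context and literature}
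H\"older continuity of the gradient goes back to Caffarelli \cite{Ca79}, Kinderlehrer \cite{Ki81} and Uraltseva \cite{U87}. For the Laplacian the sharp exponent was obtained by Athanasopoulos and Caffarelli \cite{AC04}, and the approach through Almgren's frequency function is due to Athanasopoulos, Caffarelli and Salsa \cite{ACS08}. Guillen \cite{G09} treated smooth coefficients, and Garofalo and Smit Vega Garcia \cite{GS14} Lipschitz ones.

Below Lipschitz regularity several methods are available. The proof in \cite{KRS16} rests on Carleman estimates, and \cite{KRS17} adds to these the regularity of the regular free boundary. R\"uland and Shi \cite{RS17} reach H\"older coefficients by combining Andersson's linearization method \cite{An16} with an epiperimetric inequality. Jeon and Petrosyan \cite{JP21}, and with Smit Vega Garcia \cite{JPS}, obtain the $3/2$ growth for almost minimizers from monotonicity formulas of Weiss and Almgren type and an epiperimetric inequality. Andreucci, Focardi and Spadaro \cite{AFS} prove quasi-monotonicity of a frequency function for $W^{1,p}$ coefficients. All these works also give information on the free boundary, which we do not address.

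Our argument is closest to the freezing of coefficients in the manner of Campanato, and to the \emph{Signorini replacements} which are used in \cite{JP21}, \cite{JPS} to prove $C^{1,\alpha}$ regularity with a small exponent. Monotone one-parameter families of solutions are familiar from the theory of generic regularity \cite{FRS20}, \cite{FR21}. To our knowledge, using such a family to correct the replacement, as in Proposition \ref{prop:approx}, is new.

\subsection{Difficulties and strategy}
Suppose that $0\in\Gamma_w$ and $A(0)=I$. The task is to bound
\begin{equation}
\label{eq:Phi}
\Phi_w(r):=r^{-\frac{n+4}{2}}\|w\|_{L^2(B_r^+)},
\end{equation}
which is normalized so as to be constant for $3/2$-homogeneous functions. If $v$ is a solution for the Laplacian with $v(0)=0$ and $\nabla v(0)=0$, then $\Phi_v$ is non-decreasing. It is natural to take for $v$ the solution with the same boundary data as $w$ on a small half-ball. However, this function need not vanish with its gradient at the origin, and then the monotonicity is not available. We proceed in two steps.
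\begin{itemize}
\item \emph{Tilting.} We add $tx_{n+1}$ to the boundary data. By the Signorini condition, at least one of the numbers $v(0)$ and $\p_{n+1}v(0)$ is always zero. Both therefore vanish as soon as a positive combination of them does, and one parameter suffices to solve this one equation. The comparison principle shows that a very small $t$ will do.
\item \emph{Iteration.} The monotonicity of $\Phi_v$ now gives $\Phi_w(r/2)\leq\Phi_w(r)+Cr^{\epsilon}\Phi_w(2r)$ for some $\epsilon>0$. The leading constant is exactly one and the errors are summable over dyadic scales, so $\Phi_w$ is bounded.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the quoted results and the notation. In Section \ref{sec:approx} we construct the tilted replacement and derive the inequality for $\Phi_w$. In Section \ref{sec:reg} we iterate it and prove Proposition \ref{prop:main}.

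\section{Preliminaries}
\label{sec:prelim}

\subsection{Auxiliary results and assumptions}
\label{sec:aux}
Unless stated otherwise, we assume that
\begin{itemize}
\item[(A1)] $A$ is symmetric with eigenvalues in $[\lambda,\lambda^{-1}]$, where $0<\lambda\leq1$,
\item[(A2)] $A\in W^{1,p}(B_1^+)$ with $p\in(n+1,\infty]$ and $\|\nabla A\|_{L^p(B_1^+)}\leq K$.
\end{itemize}
These conditions hold for $A=I$, and they are preserved when $A$ is replaced by $A(x_0+r\,\cdot)$ with $x_0\in B_1'$ and $0<r\leq1-|x_0|$. By Morrey's inequality they imply $[A]_{C^{0,\beta}(B_1^+)}\leq C$, with $\beta$ as in Proposition \ref{prop:main}.

\begin{prop}[Uraltseva \cite{U87}]
\label{prop:Ur}
There are $\alpha\in(0,1)$ and $C>0$, depending only on $n,p,\lambda,K$, such that every solution of \eqref{eq:VI} satisfies
\begin{equation*}
\|w\|_{C^{1,\alpha}(B_{1/2}^+)}\leq C\|w\|_{L^2(B_1^+)}.
\end{equation*}
\end{prop}

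The estimate is recorded in this form in \cite[Section 2]{AFS}, along with Uraltseva's change of variables which reduces it to the case $a^{i,n+1}=0$ on $B_1'$ for $i\leq n$. By rescaling, solutions are $C^{1}$ in $B_1^+\cup B_1'$ and satisfy \eqref{eq:Sig}.

At a zero of $w$ in $B_1'$ the tangential gradient vanishes, because $w\geq0$ on $B_1'$. At a point of $\Gamma_w$ also $a^{n+1,j}\p_jw$ vanishes, by \eqref{eq:Sig} and continuity. As $a^{n+1,n+1}>0$, it follows that
\begin{equation}
\label{eq:vanish}
w=0\quad\text{and}\quad\nabla w=0\quad\text{on }\Gamma_w.
\end{equation}

The second result is the scaled Schauder estimate for linear equations in divergence form with $C^{0,\beta}$ coefficients (see \cite[Section 8.11]{GT} and \cite[Chapter 5]{Li13}).

\begin{prop}[Schauder estimate]
\label{prop:Schauder}
Let $x\in B_{1/2}^+$ and $0<d\leq\frac14$. Let $w\in H^1(B_d^+(x))$ be a weak solution of $\p_i(a^{ij}\p_jw)=0$. Assume that either $w=0$ on all of $B_d'(x)$, or $a^{n+1,j}\p_jw=0$ on all of $B_d'(x)$; this set may be empty. Then
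\begin{equation*}
d\,\|\nabla w\|_{L^\infty(B_{d/2}^+(x))}+d^{1+\beta}[\nabla w]_{C^{0,\beta}(B_{d/2}^+(x))}\leq Cd^{-\frac{n+1}{2}}\|w\|_{L^2(B_d^+(x))}.
\end{equation*}
\end{prop}

\subsection{Notation}
\begin{itemize}
\item $B_r^+(x)$ and $B_r'(x)$ are the intersections of the open ball $B_r(x)\subset\R^{n+1}$ with $\{x_{n+1}>0\}$ and $\{x_{n+1}=0\}$, respectively. The center is omitted if it is the origin, and $S_r^+:=\p B_r\cap\{x_{n+1}>0\}$.
\item A \emph{solution for the Laplacian} is a solution of \eqref{eq:VI} with $A=I$.
\item $\Phi_w$ is defined by \eqref{eq:Phi}. For fixed $r$, the map $w\mapsto\Phi_w(r)$ is a seminorm.
\item $\alpha$ is the exponent from Proposition \ref{prop:Ur}. The letter $C$ denotes constants which depend only on $n,p,\lambda,K$.
\end{itemize}

\section{An Approximation Estimate}
\label{sec:approx}

\subsection{The tilted replacement}
The following proposition is the main step of the proof. It says that a solution which vanishes with its gradient at the origin is close to a solution for the Laplacian with the same property.

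\begin{prop}[Tilted replacement]
\label{prop:approx}
Let $\delta>0$ and let $u\in C^{1,\alpha}(\overline{B_1^+})$ be a solution of \eqref{eq:VI} with $|A-I|\leq\delta$ in $B_1^+$. Assume that $u(0)=0$ and $\nabla u(0)=0$. Then there is a solution $v$ for the Laplacian in $B_1^+$ such that $v(0)=0$, $\nabla v(0)=0$ and
\begin{equation*}
\|u-v\|_{L^2(B_1^+)}\leq C\delta^{\theta}\|u\|_{C^{1,\alpha}(B_1^+)},\qquad\theta:=\frac{2\alpha}{n+5}.
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $\|u\|_{C^{1,\alpha}(B_1^+)}=1$, and that $\delta$ is small, since otherwise $v=0$ will do. For $|t|\leq1$ let $v_t$ be the solution for the Laplacian with
\begin{equation*}
v_t=u+tx_{n+1}\quad\text{on }S_1^+.
\end{equation*}
It exists because $u+tx_{n+1}$ is non-negative on $B_1'$, so that the Dirichlet energy is minimized over a non-empty closed convex set. Unmarked integrals in this proof are over $B_1^+$.

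\medskip
\emph{Step 1: Stability.}
The function $z:=v_t-u-tx_{n+1}$ vanishes on $S_1^+$. On $B_1'$ we have $u+z=v_t\geq0$ and $v_t-z=u\geq0$. Hence \eqref{eq:VI} gives $\int\nabla v_t\cdot\nabla z\leq0\leq\int A\nabla u\cdot\nabla z$, and so
\begin{equation*}
\int|\nabla z|^2=\int(\nabla v_t-\nabla u-te_{n+1})\cdot\nabla z\leq\int\big((A-I)\nabla u-te_{n+1}\big)\cdot\nabla z.
\end{equation*}
By the Cauchy--Schwarz and Poincar\'e inequalities,
\begin{equation}
\label{eq:stab}
\|v_t-u\|_{L^2(B_1^+)}\leq C(\delta+|t|).
\end{equation}
The same computation with $(v_s,I,t-s)$ in place of $(u,A,t)$ gives $\|v_t-v_s\|_{L^2(B_1^+)}\leq C|t-s|$. By \eqref{eq:stab} and Proposition \ref{prop:Ur} we have $\|v_t\|_{C^{1,\alpha}(B_{1/2}^+)}\leq C$. Thus, by the Arzel\`a--Ascoli theorem, $t\mapsto v_t$ is continuous with values in $C^1(\overline{B_{1/2}^+})$.

\medskip
\emph{Step 2: Comparison.}
We claim that
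\begin{equation}
\label{eq:comp}
v_t-v_s\geq(t-s)x_{n+1}\quad\text{in }B_1^+\text{ for }s<t.
\end{equation}
The function $\psi:=(v_s+(t-s)x_{n+1}-v_t)^+$ vanishes on $S_1^+$. On $B_1'$ we have $v_t+\psi\geq0$ and $v_s-\psi=\min\{v_s,v_t\}\geq0$. Hence $\int\nabla v_s\cdot\nabla\psi\leq0\leq\int\nabla v_t\cdot\nabla\psi$, and
\begin{equation*}
\int|\nabla\psi|^2\leq(t-s)\int\p_{n+1}\psi=-(t-s)\int_{B_1'}\psi\leq0.
\end{equation*}
So $\psi=0$, which is \eqref{eq:comp}.

\medskip
\emph{Step 3: Choice of the tilt.}
Set $\rho:=\delta^{2/(n+5)}\leq\frac12$ and write $\langle f\rangle$ for the mean value of $f$ over $B_\rho^+$. Then $\langle x_i\rangle=0$ for $i\leq n$ and $\langle x_{n+1}\rangle=c_n\rho$ with $c_n>0$. The mean value of the first order Taylor polynomial of $v_t$ at the origin is therefore
\begin{equation*}
g(t):=v_t(0)+c_n\rho\,\p_{n+1}v_t(0).
\end{equation*}
By Step 1, $g$ is continuous and $|g(t)-\langle v_t\rangle|\leq C\rho^{1+\alpha}$. Since $|u(x)|\leq C|x|^{1+\alpha}$, estimate \eqref{eq:stab} with $t=0$ gives
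\begin{equation*}
|\langle v_0\rangle|\leq|\langle u\rangle|+C\rho^{-\frac{n+1}{2}}\delta\leq C\rho^{1+\alpha}+C\rho^2\leq C\rho^{1+\alpha}.
\end{equation*}
Averaging \eqref{eq:comp} over $B_\rho^+$, we find a constant $C_1$ such that for all $\tau\in(0,1]$
\begin{equation*}
g(\tau)\geq c_n\rho\tau-C_1\rho^{1+\alpha}\quad\text{and}\quad g(-\tau)\leq-c_n\rho\tau+C_1\rho^{1+\alpha}.
\end{equation*}
We take $\tau:=C_1\rho^\alpha/c_n=C_1\delta^\theta/c_n$, which is at most $1$ for small $\delta$. Then $g(-\tau)\leq0\leq g(\tau)$, so $g(t)=0$ for some $t\in[-\tau,\tau]$.

Let $v:=v_t$ for this $t$. The numbers $v(0)$ and $c_n\rho\,\p_{n+1}v(0)$ have sum zero, and by \eqref{eq:Sig} they have product zero. Hence both vanish. As $v(0)=0$, the tangential gradient of $v$ vanishes at the origin as well. Finally, \eqref{eq:stab} gives $\|u-v\|_{L^2(B_1^+)}\leq C(\delta+\tau)\leq C\delta^\theta$.
\end{proof}

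\subsection{A consequence of the approximation estimate}
We combine Proposition \ref{prop:approx} with the following fact about the Laplacian. It is due to Athanasopoulos, Caffarelli and Salsa \cite{ACS08} (see also \cite[Chapter 9]{PSU}), and is usually stated at free boundary points. Since the origin need not belong to $\Gamma_v$ in our application, we give the proof in Section \ref{sec:const}.

\begin{lem}[Constant coefficients]
\label{lem:const}
Let $v$ be a solution for the Laplacian in $B_1^+$ with $v(0)=0$ and $\nabla v(0)=0$. Then $\Phi_v$ is non-decreasing on $(0,1]$.
\end{lem}

\begin{cor}[Three scales inequality]
\label{cor:three}
Let $w$ be a solution of \eqref{eq:VI} with $A(0)=I$ and $0\in\Gamma_w$. Then, with $\epsilon:=\beta\theta$,
\begin{equation*}
\Phi_w(r/2)\leq\Phi_w(r)+Cr^{\epsilon}\,\Phi_w(2r)\quad\text{for all }0<r\leq\tfrac12.
\end{equation*}
\end{cor}

\begin{proof}
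The function $u(x):=r^{-3/2}w(rx)$ satisfies $\Phi_u(s)=\Phi_w(rs)$. It is a solution with coefficients $A(r\,\cdot)$, which differ from $I$ by at most $Cr^\beta$ in $B_1^+$. By \eqref{eq:vanish} we have $u(0)=0$ and $\nabla u(0)=0$. Proposition \ref{prop:Ur}, applied to $u(2\,\cdot)$, gives $\|u\|_{C^{1,\alpha}(B_1^+)}\leq C\Phi_w(2r)$. Let $v$ be the function from Proposition \ref{prop:approx}. By Lemma \ref{lem:const} and the triangle inequality,
\begin{align*}
\Phi_u(\tfrac12)&\leq\Phi_v(\tfrac12)+C\|u-v\|_{L^2(B_1^+)}\leq\Phi_v(1)+C\|u-v\|_{L^2(B_1^+)}\\
&\leq\Phi_u(1)+C\|u-v\|_{L^2(B_1^+)}\leq\Phi_u(1)+Cr^{\beta\theta}\Phi_w(2r).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma \ref{lem:const}}
\label{sec:const}
Steps 1 and 2 below are the classical ones from \cite{ACS08}. Step 3 is a variant of the eigenvalue argument in \cite[Proposition 4.6]{KRS16}.

\begin{proof}[Proof of Lemma \ref{lem:const}]
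We may assume that $v\not\equiv0$.

\medskip
\emph{Step 1: Almgren's frequency.}
For $0<r<1$ put
\begin{equation*}
D(r):=\int_{B_r^+}|\nabla v|^2,\qquad H(r):=\int_{S_r^+}v^2,\qquad h(r):=r^{-n}H(r).
\end{equation*}
At each point of $B_1'$, either $\p_{n+1}v$ vanishes, or $v$ and its tangential gradient do. Hence $v\,\p_{n+1}v=(x\cdot\nabla v)\,\p_{n+1}v=0$ on $B_1'$. Integrating the identities
\begin{equation*}
\dv(v\nabla v)=|\nabla v|^2,\qquad\dv\big(x|\nabla v|^2-2(x\cdot\nabla v)\nabla v\big)=(n-1)|\nabla v|^2
\end{equation*}
over $B_r^+$ thus produces no terms on $B_r'$. This only requires $v$ to be $C^1$ up to $B_1'$. We obtain
\begin{equation*}
D=\int_{S_r^+}v\,\p_rv,\qquad rD'=(n-1)D+2r\int_{S_r^+}(\p_rv)^2,\qquad rH'=nH+2rD.
\end{equation*}
As $v(0)=0$ and $v\not\equiv0$ is analytic in $B_1^+$, we have $D>0$, and then $H>0$ by the first identity. The frequency $N:=rD/H$ satisfies
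\begin{equation}
\label{eq:N}
\frac{rh'}{h}=2N,\qquad\frac{N'}{2N}=\frac{\int_{S_r^+}(\p_rv)^2}{\int_{S_r^+}v\,\p_rv}-\frac{\int_{S_r^+}v\,\p_rv}{\int_{S_r^+}v^2}\geq0,
\end{equation}
by the Cauchy--Schwarz inequality. It suffices to show that $\kappa:=N(0+)\geq\frac32$. Indeed, $r^{-3}h(r)$ is then non-decreasing by \eqref{eq:N}, and so is
\begin{equation*}
\Phi_v(r)^2=\int_0^1(rs)^{-3}h(rs)\,s^{n+3}\,ds.
\end{equation*}

\emph{Step 2: A homogeneous limit.}
By \eqref{eq:N}, $h$ is non-decreasing and $h(Rr)\leq R^{2N(1/2)}h(r)$ for $1\leq R\leq\frac1{2r}$. Hence the functions $v(r\,\cdot)/h(r)^{1/2}$ stay bounded in every $L^2(B_R^+)$ as $r\to0$. By Proposition \ref{prop:Ur}, a subsequence converges in $C^1_{loc}(\{x_{n+1}\geq0\})$. The limit $q$ satisfies \eqref{eq:Sig} with $A=I$ in the whole half-space, $\int_{S_1^+}q^2=1$, $q(0)=0$ and $\nabla q(0)=0$. Its frequency is identically $\kappa$. Equality in the Cauchy--Schwarz inequality in \eqref{eq:N} gives $r\p_rq=\kappa q$, so $q$ is $\kappa$-homogeneous. Since $q(x)=o(|x|)$ at the origin, $\kappa>1$.

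\medskip
\emph{Step 3: Exclusion of $1<\kappa<\frac32$.}
Suppose that $\kappa$ lies in this range, and extend $q$ evenly in $x_{n+1}$. The extension is harmonic outside $\Lambda:=\{x_{n+1}=0,\ q=0\}$. For $\xi\in\R^n\times\{0\}$, the derivative $f:=\p_\xi q$ is continuous, $(\kappa-1)$-homogeneous and zero on $\Lambda$. Thus, on the unit sphere $S^n$,
\begin{equation*}
-\Delta_{S^n}f=\mu f\quad\text{in }\{f\neq0\},\qquad\mu:=(\kappa-1)(\kappa+n-2)\in(0,n).
\end{equation*}
Testing with $\sgn(f)(|f|-\eta)^+$ and letting $\eta\to0$ shows that $f\in H^1(S^n)$ and $\int_{S^n}|\nabla_{S^n}f|^2\leq\mu\int_{S^n}f^2$. The first non-zero eigenvalue of $-\Delta_{S^n}$ is $n>\mu$. Consequently $\p_\xi q\equiv0$ whenever $\int_{S^n}\p_\xi q=0$.

This is a single linear condition on $\xi$, so after a rotation of $\R^n$ the function $q$ depends only on $(x_n,x_{n+1})$. In polar coordinates on the upper half-plane, $q=c\,\varrho^\kappa\cos(\kappa\vartheta+\vartheta_0)$ with $c\neq0$. The condition $q\,\p_{n+1}q=0$ at $\vartheta=0$ and $\vartheta=\pi$ reads $\sin(2\vartheta_0)=\sin(2\kappa\pi+2\vartheta_0)=0$. Hence $2\kappa\in\Z$, a contradiction.
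\end{proof}

\section[Growth and Regularity]{Consequences of the Approximation Estimate: Growth and Optimal Regularity}
\label{sec:reg}

\subsection{Growth at the free boundary}
Iterating Corollary \ref{cor:three} gives a bound which is uniform in the free boundary point.

\begin{prop}[Optimal growth]
\label{prop:growth}
Let $w$ be a solution of \eqref{eq:VI} and let $x_0\in\Gamma_w\cap B_{3/4}$. Then
\begin{equation*}
\|w\|_{L^2(B_r^+(x_0))}\leq Cr^{\frac{n+4}{2}}\|w\|_{L^2(B_1^+)}\quad\text{for all }0<r\leq\tfrac14.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: Normalization.}
Choose an orthogonal matrix $O$ such that $L:=A(x_0)^{1/2}O$ maps the upper half-space onto itself, and put $T(y):=x_0+\frac{\sqrt\lambda}{4}Ly$. Then
\begin{equation*}
B^+_{\lambda s/4}(x_0)\subset T(B_s^+)\subset B^+_{s/4}(x_0)\quad\text{for }0<s\leq1.
\end{equation*}
The function $w\circ T$ is a solution in $B_1^+$ with coefficients $L^{-1}(A\circ T)(L^{-1})^t$. These equal $I$ at the origin and satisfy (A1) and (A2) with $\lambda^2$ and $CK$ in place of $\lambda$ and $K$. As the claim is trivial for $r\geq\lambda/4$, we may assume that $x_0=0$ and $A(0)=I$.

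\medskip
\emph{Step 2: Iteration.}
Let $M_k:=\max_{0\leq j\leq k}\Phi_w(2^{-j})$. Corollary \ref{cor:three} with $r=2^{-k}$ gives $M_{k+1}\leq(1+C2^{-k\epsilon})M_k$ for $k\geq1$. Therefore
\begin{equation*}
\sup_kM_k\leq M_1\prod_{k=1}^\infty(1+C2^{-k\epsilon})\leq C\|w\|_{L^2(B_1^+)}.
\end{equation*}
Since $\Phi_w(r)\leq2^{\frac{n+4}{2}}\Phi_w(2^{-k})$ for $2^{-k-1}\leq r\leq2^{-k}$, the claim follows.
\end{proof}

\subsection{Optimal regularity}
The passage from growth to regularity is the usual one (see \cite{PSU} and \cite[Proposition 4.8]{KRS16}).

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may assume that $\|w\|_{L^2(B_1^+)}=1$. For $x\in B_{1/2}^+$ set $d=d(x):=\min\{\dist(x,\Gamma_w),\frac18\}>0$. Then
\begin{equation*}
\|w\|_{L^2(B_d^+(x))}\leq Cd^{\frac{n+4}{2}}.
\end{equation*}
This is trivial if $d=\frac18$. Otherwise it follows from Proposition \ref{prop:growth}, because $B_d^+(x)\subset B_{2d}^+(x_0)$ for a nearest point $x_0\in\Gamma_w$, which lies in $B_{5/8}$.

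The set $B_d'(x)$ is connected or empty, and does not meet $\Gamma_w$. Hence either $w=0$ on all of it, or $w>0$, and thus $a^{n+1,j}\p_jw=0$, on all of it. Since $\beta\leq\frac12$, Proposition \ref{prop:Schauder} gives
\begin{equation}
\label{eq:local}
|\nabla w(x)|\leq Cd^{\frac12}\leq Cd^\beta,\qquad[\nabla w]_{C^{0,\beta}(B_{d/2}^+(x))}\leq Cd^{\frac12-\beta}\leq C.
\end{equation}
Now let $x,y\in B_{1/2}^+$ with $d(y)\leq d(x)$. There are two cases.
\begin{itemize}
\item If $|x-y|<d(x)/2$, the second estimate in \eqref{eq:local} yields the claim.
\item If $|x-y|\geq d(x)/2$, the first estimate in \eqref{eq:local}, applied at $x$ and at $y$, gives
\begin{equation*}
|\nabla w(x)-\nabla w(y)|\leq Cd(x)^\beta\leq C|x-y|^\beta.
\end{equation*}
\end{itemize}
By continuity the estimate extends to the closure of $B_{1/2}^+$.
\end{proof}

\begin{rmk}[Role of the Sobolev assumption]
The coefficients are never differentiated. Assumption (A2) enters only through Proposition \ref{prop:Ur} and the H\"older continuity of $A$. The values of $\alpha$ and $\beta$ affect only the exponent $\epsilon$ of a summable error in Corollary \ref{cor:three}. This is why the growth rate is exactly $3/2$ for every $p>n+1$, and why no logarithm appears at $p=2(n+1)$.
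\end{rmk}

\end{document}
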